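\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\inv}{inv}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sym}[1]{\langle #1\rangle}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{exa}[Th]{Example}

\title{A short proof of the higher-level Leclerc--Miyachi formula\\ for $U_q(\mathfrak{gl}_\infty)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}\footnotetext{2020 \textit{Mathematics Subject Classification}: 05E10, 17B37, 20C08}}

\begin{abstract}
Jacon and Lacabanne extended the Leclerc--Miyachi formula to a class of canonical basis elements in Fock spaces of arbitrary level, and showed that these elements are monomial. We give a short proof of their theorem. It rests on one observation: the spines of a symbol can be listed so that the interval spanned by each of them contains no letter of a later one. The same computation with divided powers also yields their formula for ordered symbols and their column removal theorem.
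\end{abstract}

\section{Introduction}

The canonical basis of an irreducible highest weight $U_q(\mathfrak{gl}_\infty)$-module of level $l$ carries information about the complex reflection groups $G(l,1,n)$. Its expansion in the Fock space gives decomposition numbers of Ariki--Koike algebras \cite{Ar}. According to a conjecture of Lacabanne \cite{La} (see also \cite{JL1}), it also gives the Calogero--Moser cellular characters of Bonnaf\'e and Rouquier \cite{BR}.

The elements $G(S)$ of this basis are labelled by standard symbols, and the algorithm of \cite{LT} computes them recursively. At level $2$, Leclerc and Miyachi \cite[Theorem 3 and Proposition 4]{LM} found a closed formula: one matches the entries of the two rows of $S$ and exchanges matched entries in all possible ways. Jacon and Lacabanne \cite[Theorem 4.12]{JL2} extended it to every level, for the symbols whose matchings between rows are compatible with composition. The matched pairs are then replaced by chains, called spines.

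Both proofs construct $G(S)$ by applying divided powers to the highest weight vector, by induction on the size of $S$. At each step one has to check that a smaller symbol still satisfies the hypotheses, and to work out its matchings. In \cite{JL2}, this takes an analysis of three cases, followed by a second such analysis to compare the permutations attached to the two symbols.

We keep the strategy of these papers, but remove the need for those verifications. The matchings are examined only once, before the induction starts, and the induction involves neither matchings nor standardness. The argument has two steps.
\begin{itemize}
\item In Lemma~\ref{lem:nested}, we show that the spines form a \emph{nested} family of words. This property involves only the lengths of the words and the relative order of their letters.
\item In Proposition~\ref{prop:monomial}, we show that the rearrangements of any nested family, weighted by inversions, add up to a vector obtained by divided powers. It suffices to lower the largest letter of the first nontrivial word.
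\end{itemize}
For $l=2$, the first step is essentially the observation of \cite[\S4.2]{LM} that the pairs of a standard symbol form one of Lusztig's admissible involutions. There it serves to identify constructible characters, after the formula has been proved. The two elementary moves of the second step also occur in \cite{LM,JL2}, and one of them is an analogue of the runner swap of Scopes \cite{Sc}. Our contribution is to establish nesting at every level and to use it as the induction hypothesis.

Section~\ref{sec:fock} fixes the notation and recalls the characterization of the canonical basis. Section~\ref{sec:main} states and proves the theorem. Section~\ref{sec:remarks}, which is not needed for that proof, treats two other results of \cite{JL2}. No result of \cite{JL2} is used.

\section{The Fock space $\mathcal{F}_{\bv}$ and its canonical basis}\label{sec:fock}

Our conventions are those of \cite{JL2}. General background can be found in \cite[Chapter 6]{GJ}.

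\subsection{Symbols}

Fix a multicharge $\bv=(v_1,\ldots,v_l)\in\Z^l$ with $v_1\geq\cdots\geq v_l$. A \emph{symbol} is a tuple $(\beta^1,\ldots,\beta^l)$ of rows, numbered from top to bottom, where $\beta^r=(\beta^r_j)_{j\leq v_r}$ is a strictly increasing sequence of integers with $\beta^r_j=j$ for $j\ll0$. We identify a row with its set of entries. For $j\leq v_1$, the $j$th column has height
\[
h_j=\sharp\{r\mid v_r\geq j\},
\]
which weakly decreases with $j$. A symbol is \emph{standard} if its columns weakly increase downwards. We write $x^h$ for the word consisting of $h$ letters $x$. The \emph{empty symbol} $\emptyset_\bv$ is the one with columns $j^{h_j}$.

\subsection{Action of the divided powers}

The Fock space $\mathcal{F}_\bv=V(\Lambda_{v_1})\otimes\cdots\otimes V(\Lambda_{v_l})$ is a $U_q(\mathfrak{gl}_\infty)$-module having the symbols as a $\mathbb{Q}(q)$-basis. We only need the action of the generators $F_x$, $x\in\Z$, whose coproduct is $F_x\otimes L_xL_{x+1}^{-1}+1\otimes F_x$. Given $x$ and a symbol $T=(\beta^1,\ldots,\beta^l)$, put
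\[
\epsilon_r=\mathbf{1}_{x\in\beta^r}-\mathbf{1}_{x+1\in\beta^r}.
\]
For $I\subseteq\{r\mid\epsilon_r=1\}$, let $T_I$ be the result of raising $x$ to $x+1$ in the rows of $I$. Then
\[
F_x\cdot T=\sum_{r\,:\,\epsilon_r=1}q^{\epsilon_{r+1}+\cdots+\epsilon_l}\,T_{\{r\}}.
\]
Let $[m]!=\prod_{k=1}^m\frac{q^k-q^{-k}}{q-q^{-1}}$. The divided power $F_x^{(m)}=F_x^m/[m]!$ acts by the classical formula
\begin{equation}\label{eq:divided}
F_x^{(m)}\cdot T=\sum_{|I|=m}q^{N(I)}\,T_I,\qquad N(I)=\sum_{r\in I}\ \sum_{s>r,\ s\notin I}\epsilon_s .
\end{equation}
Indeed, when the rows of $I$ are raised one at a time, each pair $r<s$ in $I$ contributes an extra factor $q$ if $r$ is raised first, and $q^{-1}$ otherwise. The sum of these contributions over the $m!$ orders is $[m]!$.

We record two special cases of \eqref{eq:divided}.
\begin{description}
\item[Splitting rule.] If $x+1$ does not occur in $T$, then $F_x^{(m)}\cdot T$ is the sum over all ways of raising $m$ entries $x$ to $x+1$. Each term carries one factor $q$ for each pair formed by an $x+1$ and an $x$ in a lower row.
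\item[Exchange rule.] Suppose that every row of $T$ containing $x+1$ also contains $x$, and let $m\geq0$ be the number of entries $x$ minus the number of entries $x+1$. Then $F_x^{(m)}\cdot T$ is the symbol obtained from $T$ by exchanging the values $x$ and $x+1$. (There is a single set $I$, and $\epsilon_s=0$ outside it.)
\end{description}

\subsection{Canonical basis and monomial vectors}

Let $V_\bv$ be the submodule generated by $\emptyset_\bv$. Its bar involution is semilinear with respect to $q\mapsto q^{-1}$, fixes $\emptyset_\bv$ and commutes with all the $F_x^{(m)}$. Let $\mathcal{L}$ be the $\Z[q]$-span of the symbols. By the theory of Kashiwara and Lusztig \cite{Ka,Lu} (see \cite{LT,GJ} for this setting), the canonical basis element attached to a standard symbol $S$ is the unique $G(S)\in V_\bv$ such that
\begin{equation}\label{eq:canonical}
\overline{G(S)}=G(S)\qquad\text{and}\qquad G(S)\in S+q\mathcal{L}.
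\end{equation}
It is \emph{monomial} if it equals $F_{x_1}^{(m_1)}\cdots F_{x_n}^{(m_n)}\cdot\emptyset_\bv$ with $m_i>0$ and $x_i\neq x_{i+1}$.

\begin{lemma}\label{lem:criterion}
Let $S$ be standard. If $u\in S+q\mathcal{L}$ is obtained from $\emptyset_\bv$ by applying divided powers $F_x^{(m)}$, then $u=G(S)$ and $G(S)$ is monomial.
\end{lemma}

\begin{proof}
The vector $u$ satisfies \eqref{eq:canonical}. Discard the factors with $m=0$. If two adjacent factors had the same index, all coefficients of $u$ would be divisible in $\Z[q,q^{-1}]$ by a nontrivial quantum binomial coefficient. This is impossible, since the coefficient of $S$ in $G(S)$ is $1$ by unitriangularity \cite{LT}.
\end{proof}

\section{The Leclerc--Miyachi formula at higher levels}\label{sec:main}

\subsection{Spines and the formula}

Let $S=(\beta^1,\ldots,\beta^l)$ be a standard symbol. For $r\leq s$, the Leclerc--Miyachi injection $\psi_{s,r}\colon\beta^s\to\beta^r$ fixes all sufficiently small integers. It treats the other entries $y\in\beta^s$ in increasing order, and sends $y$ to the largest entry $z\leq y$ of $\beta^r$ which has not been used yet. Standardness guarantees that such an entry exists. The hypothesis of Jacon and Lacabanne is
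\begin{equation}\label{eq:heart}
\psi_{t,r}=\psi_{s,r}\circ\psi_{t,s}\qquad\text{for all }r<s<t.\tag{$\heartsuit$}
\end{equation}

Assume that it holds. A \emph{spine} of $S$ is a maximal chain $(a_1,\ldots,a_k)$ with $a_r\in\beta^r$ and $a_r=\psi_{r+1,r}(a_{r+1})$. It is a weakly increasing word, and \eqref{eq:heart} gives $a_r=\psi_{s,r}(a_s)$ for all $r\leq s\leq k$. Each entry of each row belongs to exactly one spine.

There are $v_k-v_{k+1}$ spines of length $k<l$, and one spine of length $l$ for each entry of $\beta^l$. We list them as $(Y_j)_{j\leq v_1}$ in the following order: \emph{longer spines come first, and spines of equal length are arranged by increasing last letter.} Thus $Y_j$ has length $h_j$, and $Y_j=j^{h_j}$ for $j\ll0$.

Given $\sigma=(\sigma_j)\in\prod_{j\leq v_1}\mathfrak{S}_{h_j}$, permute the letters of each $Y_j$ by $\sigma_j$, and put the $r$th letters of the resulting words in row $r$. If no row receives the same letter twice, this defines a symbol $S^\sigma$. Let $\mathfrak{S}^\heartsuit(S)$ be the set of those $\sigma$ for which $S^\sigma$ is defined and whose length $\ell(\sigma)=\sum_j\ell(\sigma_j)$ is minimal among the tuples giving the same symbol.

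\begin{Th}[{\cite[Theorem 4.12]{JL2}}]\label{thm:main}
For every standard symbol $S$ satisfying \eqref{eq:heart}, the element $G(S)$ is monomial and
\[
G(S)=\sum_{\sigma\in\mathfrak{S}^\heartsuit(S)}q^{\ell(\sigma)}S^\sigma .
\]
\end{Th}

\begin{exa}\label{ex:main}
Let $\bv=(2,2,1)$ and
\[
S=\begin{pmatrix}\ldots&0&1&2\\ \ldots&0&2&4\\ \ldots&0&3&\end{pmatrix}.
\]
Condition \eqref{eq:heart} holds, with $Y_1=223$, $Y_2=14$ and $Y_j=j^3$ for $j\leq0$. Showing only the positive entries, we get
\[
G(S)=\sm{1&2\\2&4\\3&}+q\sm{1&2\\3&4\\2&}+q^2\sm{1&3\\2&4\\2&}
+q\sm{2&4\\1&2\\3&}+q^2\sm{2&4\\1&3\\2&}+q^3\sm{3&4\\1&2\\2&}.
\]
\end{exa}

\subsection{Nested families and proof of the formula}

The proof uses only the following property of the spines.

\begin{Def}
Let $Y=(Y_j)_{j\leq v_1}$ be a family of weakly increasing words in $\Z$, with $Y_j$ of length $h_j$ and $Y_j=j^{h_j}$ for $j\ll0$. We call $Y$ \emph{nested} if, for all $i<j$, no letter of $Y_j$ lies in the closed interval $[\min Y_i,\max Y_i]$.
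\end{Def}

In particular, distinct words of a nested family have no letter in common.

\begin{lemma}\label{lem:nested}
The spines of a standard symbol satisfying \eqref{eq:heart} form a nested family.
\end{lemma}

\begin{proof}
Let $i<j$, and write $Y_i=(a_1,\ldots,a_k)$ and $Y_j=(b_1,\ldots,b_n)$. Then $n\leq k$, and $a_r\neq b_r$ for all $r\leq n$. Suppose that $a_1\leq b_r\leq a_k$ for some $r$.

If $b_r<a_r$, then $a_1=\psi_{r,1}(a_r)$ is still unused when $\psi_{r,1}$ treats $b_r$, and therefore $a_1<b_1\leq b_r\leq a_k$. Replacing $r$ by $1$ in this case, we may always assume that $a_r<b_r\leq a_k$.

Now $\psi_{k,r}$ sends $a_k$ to $a_r$ and not to the larger candidate $b_r$. Hence $b_r$ has already been used: $b_r=\psi_{k,r}(y)$ for some $y<a_k$ in $\beta^k$. So $Y_j$ has length $k$ and last letter $y<a_k$, which contradicts $i<j$.
\end{proof}

A \emph{rearrangement} of a nested family $Y$ is a family $W=(W_j)$ in which each word $W_j$ is a rearrangement of $Y_j$. Putting the $r$th letters of these words in row $r$ gives a symbol $\sym{W}$. An inversion of a word $w$ is a pair of positions $r<s$ with $w_r>w_s$. We write $\inv(W)$ for the total number of inversions of the words $W_j$, and set
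\[
P(Y)=\sum_{W}q^{\inv(W)}\sym{W},
\]
a finite sum over all rearrangements of $Y$.

\begin{Prop}\label{prop:monomial}
For every nested family $Y$, the vector $P(Y)$ is obtained from $\emptyset_\bv$ by applying divided powers $F_x^{(m)}$.
\end{Prop}

\begin{proof}
If $Y_j=j^{h_j}$ for all $j$, then $P(Y)=\emptyset_\bv$. Otherwise, let $j$ be the least index with $Y_j\neq j^{h_j}$, and let $x+1$ be the largest letter of $Y_j$. The earlier words use up the integers smaller than $j$, so all letters of $Y_j$ are at least $j$, and $x\geq j$. We construct a nested family $Y'$ and an integer $m\geq0$ such that
\[
P(Y)=F_x^{(m)}\cdot P(Y'),\qquad \max Y'_j=x,\qquad Y'_i=Y_i\ \text{ for }i<j.
\]
This suffices: after $x+1-j$ such steps the $j$th word is $j^{h_j}$, and only finitely many words follow it.

\smallskip
\emph{Suppose that $Y_j$ is not constant.} Then $x$ and $x+1$ both lie in $[\min Y_j,\max Y_j]$, so they occur in no other word. Let $m$ be the number of letters $x+1$, and lower them all to $x$. This shrinks the interval of $Y_j$, so the new family $Y'$ is nested. Each rearrangement of $Y$ arises exactly once by raising $m$ letters $x$ in a rearrangement of $Y'$. Doing so keeps the existing inversions, and creates one for each pair formed by an $x+1$ and a later $x$. The splitting rule gives $F_x^{(m)}\cdot P(Y')=P(Y)$.

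\smallskip
\emph{Suppose that $Y_j$ is constant.} Define $Y'$ by exchanging the values $x$ and $x+1$ in all the words. The words up to $Y_j$ stay constant. The later ones have their letters in $\Z\setminus\{x+1\}$, on which the exchange is increasing. Hence $Y'$ is nested, and the exchange gives a bijection $W'\mapsto W$ from the rearrangements of $Y'$ to those of $Y$ which preserves $\inv$. In every $\sym{W'}$, the value $x$ occurs in each of the rows $1,\ldots,h_j$. The value $x+1$ occurs only in these rows, because the later words have length at most $h_j$. Let $m$ be $h_j$ minus the number of letters $x+1$ in $Y'$. The exchange rule gives $F_x^{(m)}\cdot\sym{W'}=\sym{W}$ for all $W'$, so $F_x^{(m)}\cdot P(Y')=P(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The family $Y$ of spines is nested by Lemma~\ref{lem:nested}. Its only rearrangement without inversions is $Y$ itself, and $\sym{Y}=S$, so $P(Y)\in S+q\mathcal{L}$. By Proposition~\ref{prop:monomial} and Lemma~\ref{lem:criterion}, $G(S)=P(Y)$ and this element is monomial.

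It remains to rewrite the sum. Distinct spines share no letter, so $S^\sigma$ is defined for every $\sigma$, and $\sym{W}$ determines $W$. Among the permutations taking a weakly increasing word to a given rearrangement $w$, there is a unique shortest one. It keeps equal letters in order, and its length is the number of inversions of $w$. Thus the elements $\sigma\in\mathfrak{S}^\heartsuit(S)$ correspond bijectively to the rearrangements $W$ of $Y$, with $S^\sigma=\sym{W}$ and $\ell(\sigma)=\inv(W)$.
\end{proof}

\begin{exa}
For the symbol of Example~\ref{ex:main}, the pair $(Y_1,Y_2)$ takes the successive values
\[
(223,14)\xleftarrow{\ F_2\ }(222,14)\xleftarrow{\ F_1^{(2)}\ }(111,24)\xleftarrow{\ F_3\ }(111,23)\xleftarrow{\ F_2\ }(111,22).
\]
The second arrow is an exchange and the others are splittings. Hence $G(S)=F_2F_1^{(2)}F_3F_2\cdot\emptyset_\bv$.
\end{exa}

For $l=2$, condition \eqref{eq:heart} is vacuous, so the argument also proves the original formula of \cite{LM}.

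\section{Further remarks}\label{sec:remarks}

Two other theorems of \cite{JL2} follow quickly from \eqref{eq:divided}. The proofs below are shortened versions of the arguments given there.

\subsection{Ordered symbols}

A symbol $S$ is \emph{ordered} if it is standard and its columns $X_j$ satisfy $\max X_{j-1}\leq\min X_j$. Call a rearrangement $W$ of $X=(X_j)$ \emph{admissible} if no two of its words have the same letter in the same position. The $W_j$ are then the columns of a symbol $\sym{W}$. Let $M(W)$ count the triples $(j,r,s)$, with $j\leq v_1$ and $r<s\leq h_j$, such that the $r$th letter of $W_{j-1}$ equals the $s$th letter of $W_j$. As above, we use rearrangements in place of permutations of minimal length.

\begin{Th}[{\cite[Theorem 4.3]{JL2}}]
If $S$ is ordered, then $G(S)$ is monomial and
\[
G(S)=\sum_{W\ \mathrm{admissible}}q^{\inv(W)-M(W)}\sym{W}.
\]
\end{Th}

\begin{proof}
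Denote the sum by $Q(S)$. If $(j,r,s)$ is counted by $M(W)$, the common letter is $\max X_{j-1}=\min X_j$. By admissibility, $(r,s)$ is then an inversion of both $W_{j-1}$ and $W_j$. So $M(W)$ counts distinct inversions of the words $W_j$, and none from the first word having an inversion. It follows that $Q(S)\in S+q\mathcal{L}$.

Suppose that $S\neq\emptyset_\bv$. Let $j$ be least with $X_j\neq j^{h_j}$, and let $x+1$ be the largest letter of $X_j$, occurring $m$ times in it. Lowering these $m$ letters to $x$ gives an ordered symbol $S'$. In $S'$, column $j$ shares no value with any other column, and $x+1$ can occur only in column $j+1$. The admissible $W$ for $S$ therefore correspond bijectively to the pairs $(W',I)$, with $W'$ admissible for $S'$ and $I$ as in \eqref{eq:divided}, through $\sym{W}=\sym{W'}_I$. In $N(I)$, the terms $\mathbf{1}_{x\in\beta^s}$ add up to $\inv(W)-\inv(W')$, and the terms $\mathbf{1}_{x+1\in\beta^s}$ add up to $M(W)-M(W')$. Hence $Q(S)=F_x^{(m)}\cdot Q(S')$. Repeating this step leads to $Q(\emptyset_\bv)=\emptyset_\bv$, and Lemma~\ref{lem:criterion} applies.
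\end{proof}

\subsection{Column removal}

If $x$ lies in every row of a symbol $T$, deleting it from each row gives a symbol $T[x]$ of multicharge $(v_1-1,\ldots,v_l-1)$. Since $G(S)$ is a weight vector, it involves only symbols with the same multiset of entries as $S$.

\begin{Th}[{\cite[Theorem 3.4]{JL2}}]
Let $S$ be a standard symbol containing $x$ in every row. If $G(S)=\sum_T\alpha_T\,T$, then $G(S[x])=\sum_T\alpha_T\,T[x]$.
\end{Th}

\begin{proof}
Let $c_y$ be the multiplicity of $y$ in $S$, let $t$ be the largest entry of $S$, and choose $n<x$ such that every row contains all integers $\leq n$. Let $T$ run over the symbols with the same multiset of entries as $S$. Define $T^\circ$ by deleting $x$ from $T$ and adding $1$ to the entries smaller than $x$. Define $T[x]^+$ by adding $1$ to all entries of $T[x]$. Both have multicharge $\bv$, and repeated use of the exchange rule gives
\[
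T=F_{x-1}^{(l-c_{x-1})}\cdots F_n^{(l-c_n)}\cdot T^\circ,\qquad
T[x]^+=F_{x+1}^{(c_{x+1})}\cdots F_t^{(c_t)}\cdot T^\circ .
\]
Standardness means that, for $p\ll0$ and all $y$, the number of entries of row $r$ in $[p,y]$ weakly decreases with $r$. This survives the deletion of a common entry and any increasing relabelling, so $S^\circ$, $S[x]$ and $S[x]^+$ are standard.

Write $G(S^\circ)=\sum_T\gamma_T\,T^\circ$ and apply the two products above. By \eqref{eq:canonical}, the results are $G(S)=\sum_T\gamma_T\,T$ and $G(S[x]^+)=\sum_T\gamma_T\,T[x]^+$. Finally, subtracting $1$ from all entries turns the action of $F_{y+1}$ into that of $F_y$, and so takes $G(S[x]^+)$ to $G(S[x])$.
\end{proof}

\begin{thebibliography}{JL2}

\bibitem[Ar]{Ar} S.~Ariki, \emph{On the decomposition numbers of the Hecke algebra of $G(m,1,n)$}, J. Math. Kyoto Univ. \textbf{36} (1996), 789--808.

\bibitem[BR]{BR} C.~Bonnaf\'e and R.~Rouquier, \emph{Cellules de Calogero--Moser}, arXiv:1302.2720.

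\bibitem[GJ]{GJ} M.~Geck and N.~Jacon, \emph{Representations of Hecke algebras at roots of unity}, Algebra and Applications 15, Springer, 2011.

\bibitem[JL1]{JL1} N.~Jacon and A.~Lacabanne, \emph{On Calogero--Moser cellular characters for imprimitive complex reflection groups}, arXiv:2204.01014.

\bibitem[JL2]{JL2} N.~Jacon and A.~Lacabanne, \emph{On the computation of the canonical basis for irreducible highest weight $U_q(\mathfrak{gl}_\infty)$-modules}, arXiv:2601.16889.

\bibitem[Ka]{Ka} M.~Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem[La]{La} A.~Lacabanne, \emph{On a conjecture about cellular characters for the complex reflection group $G(d,1,n)$}, arXiv:1912.06427.

\bibitem[LM]{LM} B.~Leclerc and H.~Miyachi, \emph{Constructible characters and canonical bases}, J. Algebra \textbf{277} (2004), 298--317; arXiv:math/0303385.

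\bibitem[LT]{LT} B.~Leclerc and P.~Toffin, \emph{A simple algorithm for computing the global crystal basis of an irreducible $U_q(\mathfrak{sl}_n)$-module}, Internat. J. Algebra Comput. \textbf{10} (2000), 191--208.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Canonical bases arising from quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{3} (1990), 447--498.

\bibitem[Sc]{Sc} J.~Scopes, \emph{Cartan matrices and Morita equivalence for blocks of the symmetric groups}, J. Algebra \textbf{142} (1991), 441--455.

\end{thebibliography}

\end{document}
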